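\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,mathrsfs}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathscr L}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\oU}{\mathrm{U}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
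\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Non-abelian congruences]{Non-abelian congruences for Rankin-Selberg convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the transfer and M\"obius-Wall congruences of non-commutative Iwasawa theory for anticyclotomic $p$-adic $L$-functions on $\oU(n+1)\times\oU(n)$. The rank $n$ is arbitrary, and so is the Galois group of the $p$-extension, whose ramification is assumed tame and generic. We deduce the non-vanishing of central values twisted by non-abelian Artin representations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An abelian $p$-adic $L$-function records the congruences between the twists of a motive by characters. The conjectures of Burns-Flach \cite{BF} and Fukaya-Kato \cite{FK} predict further congruences, which involve twists by Artin representations of higher dimension. As Kato discovered \cite{Kat}, these may be expressed as congruences between abelian $p$-adic $L$-functions over \emph{different} fields. For a cyclic extension $F/k$ of degree $p$ one expects the transfer congruence
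$$
\LL_F\;\equiv\;\ver(\LL_k)\quad\text{modulo traces}.
$$
Its generalization to arbitrary Galois $p$-extensions is the M\"obius-Wall congruence of Ritter and Weiss \cite{RW}.

For zeta functions such congruences are proved by counting Galois orbits in the Fourier coefficients of Eisenstein series. For cusp forms there is a serious obstacle. The base change of an eigenform to $F$ is known only through its Hecke eigenvalues, and projecting onto it introduces denominators which destroy any congruence.

In this article we remove this obstacle for definite unitary groups of any rank, and prove the congruences for Rankin-Selberg convolutions.

Let $K$ be a totally imaginary quadratic extension of a totally real field $k$. For $d=n+1,n$ let $\pi_d$ be an automorphic representation of a definite unitary group in $d$ variables, trivial at infinity and of level $N$. We write $\Pi_d$ for its base change to $\GL(d)$ over $K$ and $r_d$ for its $p$-adic Galois representation. We assume that $p>n+1$, that $p\nmid N$, that the reductions $\bar r_d$ are absolutely irreducible, and that the usual conclusion of the Taylor-Wiles method holds over $k$ in level $N$. This is condition (H) of section \ref{sec:deformations}. It is known for all but finitely many $p$ if the $\Pi_d$ are symmetric powers of elliptic curves without complex multiplication, or if each of them has a supercuspidal component \cite{LTXZZ2}. No such assumption is made over any extension of $k$.

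We call a finite Galois $p$-extension $F/k$ \emph{admissible} if every ramified place $v\nmid N$ is prime to $p$, splits in $K$, and has the property that $\bar r_d(\Frob_v)$ has $d$ distinct eigenvalues for $d=n+1,n$. There is no condition on the group $Q=\Gal(F/k)$.

Fix integral eigenforms $\varphi_d\in\pi_d$ of level $N$. If the places above $p$ split in $K$, the ordinary parts of these forms give rise to an anticyclotomic $p$-adic $L$-function $\LL_k$. It is a measure whose values are Gan-Gross-Prasad periods, that is, square roots of normalized central values.

\begin{introtheorem}\label{thm:A}
Let $F/k$ be admissible. For the subgroups $P\subseteq Q$ there are integral base changes of $\varphi_{n+1}$ and $\varphi_n$ to the fields $F^P$, non-zero modulo $p$ if the $\varphi_d$ are, whose $p$-adic $L$-functions satisfy
$$
\sum_{P\subseteq Q}\mu(P)\ver_P(\LL_{F^P})\;\equiv\;0\quad\text{modulo traces from $Q$}.
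$$
\end{introtheorem}

Here $\mu$ is the M\"obius function of the lattice of subgroups and $\ver_P$ is the transfer. The precise statement is Theorem \ref{main:congruence}. Its source is a congruence between the automorphic forms themselves: we show in Theorem \ref{main:lift} that an integral eigenform $\varphi$ has a $Q$-invariant integral base change $\varphi_F$ with
\begin{equation}\label{eq:fermat}
\varphi_F(x)\;\equiv\;\varphi(x)^{[F:k]}\pmod p
\end{equation}
at all adelic points $x$ defined over $k$.

The same congruence controls complex $L$-values. The next result needs neither ordinarity nor a splitting condition at $p$.

\begin{introtheorem}\label{thm:B}
Assume that the Gan-Gross-Prasad period of $\varphi_{n+1}\otimes\varphi_n$ is a $p$-adic unit. Let $F/k$ be admissible, and assume that $1$ is not an eigenvalue of $(\bar r_{n+1}\otimes\bar r_n)(\Frob_v)$ for any ramified place $v\nmid N$. Then
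$$
L\big(\tfrac12,(\Pi_{n+1}\times\Pi_n)\otimes\rho\big)\;\neq\;0
$$
for every Artin representation $\rho$ of $Q=\Gal(FK/K)$.
\end{introtheorem}

For elliptic curves all auxiliary hypotheses can be verified.

\begin{introtheorem}\label{thm:C}
Let $E$ and $E'$ be elliptic curves over $\Q$, without complex multiplication and not isogenous over $\overline\Q$. Put $M=\Sym^nH^1(E)\otimes\Sym^{n-1}H^1(E')$, and assume that the central value $L(M/K,n)$ is non-zero for some imaginary quadratic field $K$. Then for all but finitely many primes $p$, and for every finite $p$-group $Q\neq1$, there are infinitely many Galois extensions $F/\Q$ with group $Q$ such that
$$
L(M\otimes\rho,n)\;\neq\;0\quad\text{for all Artin representations $\rho$ of $\Gal(F/\Q)$}.
$$
\end{introtheorem}

We point out the limits of Theorem \ref{thm:A}. The extension $F/k$ is unramified at $p$, so that wild ramification occurs only in the abelian tower above $FK$. Our measures see only anticyclotomic characters, and they are normalized by the integral structure on automorphic forms, which we do not compare with motivic periods. In particular we do not construct the element of $K_1$ predicted in \cite{FK}.

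Let us recall what was known. The M\"obius-Wall congruences for the Tate motive are due to Ritter and Weiss \cite{RW}, and a parallel set of congruences is due to Kakde \cite{Kak}. They are the analytic input to the non-commutative main conjecture for totally real fields. Transfer congruences for Hecke characters of CM fields were obtained by Bouganis \cite{Bou} and Kim \cite{Kim}. Bouganis also approached the standard $L$-functions of definite unitary groups by the doubling method, under additional hypotheses and with explicit results in one and two variables. For elliptic curves, Delbourgo and Ward \cite{DW} proved a weak form of Kato's congruences in the false Tate tower. Congruences in tame \emph{abelian} $p$-extensions were used by Kriz and Nordentoft \cite{KN} to obtain non-vanishing for character twists on $\GL(2)$. To our knowledge neither non-abelian congruences nor non-vanishing results like Theorem \ref{thm:B} were available for Rankin-Selberg convolutions of higher rank.

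The measures we consider go back to Bertolini and Darmon \cite{BD} for $n=1$. For general $n$ they are the unitary counterpart of the modular symbols of Kazhdan-Mazur-Schmidt \cite{KMS} and Januszewski \cite{Jan}, and their relation to $L$-values was established by Liu \cite{Liu}.

That restriction to fixed points is compatible with base change modulo $p$ is an idea of Clozel \cite{Clo} and of Treumann and Venkatesh \cite{TV}. It transfers systems of Hecke eigenvalues modulo $p$, but it does not single out the base change among the forms congruent to it. We isolate the base change by an element of a Fitting ideal, which is the determinant of a matrix of relations between Hecke operators. The deformation ring over $k$ is the ring of $Q$-coinvariants of the one over $F$, as in the work of Doi, Hida and Ishii \cite{DHI}. Hence a matrix of relations over $k$ lifts to an equivariant matrix of relations over $F$. The main point is that the terms of its determinant which are fixed by a subgroup $P$ are exactly the terms of the corresponding determinant over $F^P$. Counting orbits then works as it does for Eisenstein series.

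The article is organized as follows. Section \ref{sec:notation} fixes notation, and section \ref{sec:deformations} contains the input from deformation theory. The main results are stated in section \ref{sec:main}. Section \ref{sec:formalism} develops the counting of orbits, which we apply in section \ref{sec:lift} to prove \eqref{eq:fermat}. The congruences between $p$-adic $L$-functions are proved in section \ref{sec:padic}, and Theorems \ref{thm:B} and \ref{thm:C} in section \ref{sec:nonvanishing}.

\section{Notation}\label{sec:notation}

We keep the CM extension $K/k$, with complex conjugation $c$, and fix $n\geq1$ and a prime $p>n+1$. We identify $\C$ with $\overline\Q_p$. Our coefficient ring is $\OO=W(\F)$ for a finite field $\F$ of characteristic $p$.

For a number field $F$ we write $\Gamma_F$ for its absolute Galois group, $\OO_F$ for its ring of integers and $\A_F$ for its ring of \emph{finite} adeles. The cyclotomic character is $\epsilon$, Frobenius elements are geometric, and $q_v$ is the norm of a finite place $v$.

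For a finite $p$-group $P$ let $\Fr_P$ be the automorphism of $\OO$ which raises roots of unity to the power $|P|$. The M\"obius function is defined by $\mu(1)=1$ and $\sum_{P'\subseteq P}\mu(P')=0$ for $P\neq1$.

Let $V_n$ be a totally positive definite hermitian space of dimension $n$ over $K$, with an $\OO_K$-lattice $\Lambda_n$. Put $V_{n+1}=V_n\perp Ke$ with $(e,e)=1$, and $\Lambda_{n+1}=\Lambda_n\oplus\OO_Ke$. We set
$$
G_d:=\oU(V_d),\qquad G:=G_{n+1}\times G_n,
$$
and let $H\subseteq G$ be the diagonal copy of $G_n$. For every place $v$ of $k$ which splits in $K$ we choose a place of $K$ above it, again denoted by $v$. Using bases of the lattices we identify $G_d$ with $\GL_d$ over $k_v$, so that $H$ consists of the pairs $(\diag(\gamma,1),\gamma)$.

We fix an integer $N\geq3$, prime to $p$ and divisible by the discriminant of $K$, such that $\Lambda_n$ is self-dual away from $N$. Let $\n\subseteq N\OO_k$ be an ideal prime to $p$, and let $F/k$ be totally real. We denote by $U_{d,F}(\n)\subseteq G_d(\A_F)$ the group of elements which stabilize $\Lambda_d\otimes_{\OO_k}\widehat\OO_F$ and act trivially on it modulo $\n$. For $x\in G_d(\A_F)$ the group $G_d(F)\cap xU_{d,F}(N)x^{-1}$ is finite, and the eigenvalues of its elements are roots of unity congruent to $1$ modulo $N$. Therefore
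\begin{equation}\label{eq:neat}
G_d(F)\cap xU_{d,F}(N)x^{-1}\;=\;1 .
\end{equation}
Our automorphic forms are the elements of the finite free $\OO$-module
$$
M_{d,F}(\n)\;:=\;\{\varphi:G_d(F)\backslash G_d(\A_F)/U_{d,F}(\n)\to\OO\}.
$$
For a place $w\nmid p\n$ of $FK$ which is split over $F$, let $T_w$ be the Hecke operator of $\diag(\varpi_w,1,\dots,1)$. We drop $d$ from the notation whenever it is fixed.

Let $\pi$ be an irreducible automorphic representation which contributes to $M_{d,F}(\n)\otimes\C$. By \cite{Lab,Shin} it has a base change $\Pi$ to $\GL_d$ over $FK$. By \cite{CH} there is a semisimple representation $r_\pi:\Gamma_{FK}\to\GL_d(\overline\Q_p)$ with the following properties.
\begin{itemize}
\item[(G1)] We have $r_\pi^c\cong r_\pi^\vee\otimes\epsilon^{1-d}$.
\item[(G2)] $r_\pi$ is unramified outside $p\n$, and crystalline with Hodge-Tate weights $0,\dots,d-1$ at the places above $p$.
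\item[(G3)] At a place $w\nmid p$ split over $F$, the local Langlands correspondence matches $r_\pi$ with $\pi_w\otimes|\det|^{(1-d)/2}$, up to semisimplification. In particular, for $w\nmid p\n$ the eigenvalue of $T_w$ is $\tr r_\pi(\Frob_w)$.
\end{itemize}
If $r_\pi$ is irreducible, then $\Pi$ is cuspidal.

From now on $F/k$ denotes a finite Galois $p$-extension, unramified at the places above $p$, with group $Q$. It is totally real because $p$ is odd. We let $T$ be the set of places $v\nmid N$ which ramify in $F$, and put
$$
\n\;:=\;N\prod_{v\in T}v .
$$
Since the ramification is tame, $q_v\equiv1\pmod p$ for $v\in T$. The letter $P$ always denotes a subgroup of $Q$.

\section{Deformation rings}\label{sec:deformations}

Fix $d\in\{n,n+1\}$ and a representation $\pi$ contributing to $M_k(N)\otimes\C$. We assume that $r:=r_\pi$ takes values in $\GL_d(\OO)$ and that $\bar r$ is absolutely irreducible. Enlarging $\F$, we also assume that it contains the eigenvalues of all elements in the image of $\bar r$.

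The restriction of $\bar r$ to $\Gamma_{FK}$ is again absolutely irreducible. Indeed it is semisimple, and the $p$-group $Q$ acts on the space of its endomorphisms of trace zero without non-zero fixed vectors, so this space vanishes.

Let $\mathcal G_d=(\GL_d\times\GL_1)\rtimes\{1,\jmath\}$ be the group of \cite[Section 2.1]{CHT}, and extend $r$ to a homomorphism $r:\Gamma_k\to\mathcal G_d(\OO)$. We write $R_F(\n)$ for the universal ring of those deformations of $\bar r|_{\Gamma_F}$ which have the same multiplier as $r$, are unramified outside $p\n$, and are Fontaine-Laffaille at the places above $p$. No condition is imposed at the places dividing $\n$. By \cite[Lemma 2.1.12]{CHT}, this ring is topologically generated over $\OO$ by the traces of the elements of $\Gamma_{FK}$. The rings $R_k(\n)$ and $R_k(N)$ are defined in the same way.

An element $\gamma\in\Gamma_k$ transforms a deformation $\varrho$ of $\bar r|_{\Gamma_F}$ into
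$$
x\;\mapsto\; r(\gamma)^{-1}\varrho(\gamma x\gamma^{-1})r(\gamma).
$$
This defines an action of $Q$ on $R_F(\n)$, under which $\sigma$ sends the trace of $\Frob_w$ to the trace of $\Frob_{\sigma w}$.

\begin{prp}\label{prop:descent}
The restriction map $R_F(\n)\to R_k(\n)$ is surjective, and its kernel is generated by the elements $\sigma x-x$ with $\sigma\in Q$ and $x\in R_F(\n)$.
\end{prp}

\begin{proof}
Let $A$ be the quotient of $R_F(\n)$ by these elements, and let $\varrho:\Gamma_F\to\mathcal G_d(A)$ represent the universal deformation. The restriction map factors through $A$. By the definition of $A$, for every $\gamma\in\Gamma_k$ there is an element $b(\gamma)\in(1+M_d(\m_A))r(\gamma)$ with
$$
\varrho(\gamma x\gamma^{-1})\;=\;b(\gamma)\varrho(x)b(\gamma)^{-1}\qquad(x\in\Gamma_F).
$$
It is unique. For an element of $1+M_d(\m_A)$ centralizing $\varrho(\Gamma_{FK})$ is a scalar by Schur's lemma, and $\varrho(c)$ inverts scalars. Hence $b$ is a homomorphism, and it is the only lift of $\bar r$ with the given multiplier which extends $\varrho$.

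Since $F/k$ is unramified outside $\n$, the lift $b$ is unramified outside $p\n$. The Fontaine-Laffaille property is preserved by induction along unramified extensions and by passage to subobjects, so $b$ has it too. We obtain a map $R_k(\n)\to A$. By the uniqueness of $b$ it is inverse to $A\to R_k(\n)$.
\end{proof}

Let $\theta:R_k(\n)\to R_k(N)\to\OO$ be the point defined by $r$, and let $I(\n)$ and $I(N)$ be its kernels in the two rings. We write $\Fitt I(\n)\subseteq R_k(\n)$ for the zeroth Fitting ideal of $I(\n)$. If $x_1,\dots,x_s$ generate $I(\n)$, it is additively generated by the determinants of the $s\times s$ matrices $b$ with $\sum_ib_{ji}x_i=0$ for all $j$. It annihilates $I(\n)$.

We denote by $M_F(\n)[r]$ the module of forms lying in the sum of the representations $\pi'$ with $r_{\pi'}\cong r|_{\Gamma_{FK}}$. Similarly $M_k(\n)_\m$ is defined by the condition $\bar r_{\pi'}\cong\bar r$. The latter is a direct summand of $M_k(\n)$, cut out by an idempotent in the algebra of the $T_w$. It is an $R_k(\n)$-module, because every such $\pi'$ defines a point of $R_k(\n)$ and this ring is generated by traces. If $m_r$ denotes the component of $m\in M_k(\n)_\m$ in $M_k(\n)[r]\otimes\Q$, then
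\begin{equation}\label{eq:projector}
tm\;=\;\theta(t)\,m_r\qquad(t\in\Fitt I(\n)).
\end{equation}
The same holds in level $N$. Our hypothesis on $\pi$ and $p$ is the following.
\begin{itemize}
\item[(H)] The representation $r$ takes values in $\GL_d(\OO)$ and $\bar r$ is absolutely irreducible. The ring $R_k(N)$ is a finite flat complete intersection over $\OO$, and $M_k(N)_\m$ is free over it.
\end{itemize}
The second sentence is trivially true if $R_k(N)=\OO$. For $d=1$ this is the case for almost all $p$, by class field theory. For $d\geq2$, condition (H) holds for almost all $p$ if $\Pi$ has a supercuspidal component, or if $r$ is a symmetric power of the cohomology of an elliptic curve over $k$ without complex multiplication. This is the combination of the $R=T$ theorem in section 3 of \cite{LTXZZ2} with the rigidity results in section 4 of loc.\ cit.

We say that $F/k$ is \emph{admissible for $r$} if every $v\in T$ splits in $K$ and $\bar r(\Frob_v)$ has $d$ distinct eigenvalues.

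\begin{prp}\label{prop:ramified}
If (H) holds and $F/k$ is admissible for $r$, then
$$
M_k(N)[r]\;\subseteq\;\Fitt I(\n)\cdot M_k(\n)_\m .
$$
\end{prp}

\begin{proof}
For a finite flat complete intersection, $\Ann I(N)=\Fitt I(N)$ by a theorem of Tate \cite[Proposition 2.1]{dSRS}. By freeness, $M_k(N)[r]$ is therefore spanned by the elements $tm_0$, where $m_0\in M_k(N)_\m$ and $t=\det b$ for a square matrix $b$ of relations between generators $x_1,\dots,x_s$ of $I(N)$.

We first lift $t$. Let $v\in T$. The universal deformation over $R_k(\n)$ is tame at $v$, and we may diagonalize a lift of Frobenius. As $q_v\equiv1\pmod p$ and the residual eigenvalues are distinct, the tame relation shows that the ideal $\mathfrak a$ of the off-diagonal entries of a generator of inertia satisfies $\mathfrak a=\m_{R_k(\n)}\mathfrak a$. Thus the deformation is a sum of $d$ characters at $v$. Their restrictions to inertia give a homomorphism
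$$
\Delta\;:=\;\prod_{v\in T}(\F_{q_v}^\times\otimes\Z_p)^d\;\to\;R_k(\n)^\times ,
$$
and $R_k(N)$ is the quotient of $R_k(\n)$ by the elements $\delta-1$ with $\delta\in\Delta$.

Write $\Delta$ as a product of cyclic groups $\langle\delta_l\rangle$. The ideal $I(\n)$ is generated by lifts of the $x_i$ and by the $\delta_l-1$. The rows of $b$ lift to relations between these generators, and $\delta_l-1$ is annihilated by the sum of the elements of $\langle\delta_l\rangle$. These relations form a block triangular matrix. Its determinant $\tilde t\in\Fitt I(\n)$ satisfies
$$
\theta(\tilde t)\;=\;|\Delta|\,\theta(t).
$$

Next we lift $m_0$. Let $U_0\subseteq U_k(N)$ be the subgroup with Iwahori level at $T$, and let $U_1\supseteq U_k(\n)$ be the kernel of the natural surjection $U_0\to\Delta$. By \eqref{eq:neat} the trace map from forms of level $U_1$ to forms of level $U_0$ is surjective. It commutes with the $T_w$, so $m_0$ is the trace of some $U_1$-invariant $m\in M_k(\n)_\m$.

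If $r_{\pi'}\cong r$ and $v\in T$, then $\pi'_v$ is a subquotient of an unramified principal series by (G3). In such a representation every $U_1$-invariant vector is $U_0$-invariant. Hence $(m_0)_r=|\Delta|\,m_r$, and \eqref{eq:projector} gives
$$
\tilde tm\;=\;|\Delta|\,\theta(t)\,m_r\;=\;\theta(t)\,(m_0)_r\;=\;tm_0 .
$$
This proves the inclusion.
\end{proof}

\section{The Main Theorems}\label{sec:main}

Our first result concerns a single unitary group $G_d$.

\begin{thm}\label{main:lift}
Assume (H), and let $F/k$ be admissible for $r$. For every $\varphi\in M_k(N)[r]$ there are forms
$$
\varphi_P\;\in\;M_{F^P}(\n)[r]\qquad(P\subseteq Q)
$$
with $\varphi_Q=\varphi$, which constitute a compatible family in the sense of Definition \ref{def:compatible}. In particular $\varphi_1$ is $Q$-invariant, and
$$
\varphi_1(x)\;\equiv\;\varphi_P(x)^{|P|}\pmod p\qquad(x\in G_d(\A_{F^P})).
$$
\end{thm}

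It follows that all $\varphi_P$ are non-zero modulo $p$ if $\varphi$ is.

For the remaining statements let $\pi_{n+1}$ and $\pi_n$ both satisfy (H), and let $F/k$ be admissible for their Galois representations $r_{n+1}$ and $r_n$. Fix $\varphi_d\in M_{d,k}(N)[r_d]$, choose families as in Theorem \ref{main:lift}, and put
$$
\Phi_P\;:=\;\varphi_{n+1,P}\otimes\varphi_{n,P},\qquad\Phi:=\Phi_Q .
$$

For $m\geq1$ consider the anticyclotomic ray class groups
$$
C_{F,m}\;:=\;\oU(1)(F)\backslash\oU(1)(\A_F)/\{\text{units}\equiv1\bmod\n p^m\},\qquad C_F:=\varprojlim_mC_{F,m}.
$$
Via $z\mapsto z/z^c$ and class field theory, $C_F$ is the Galois group of an abelian extension of $FK$. The inclusion of adeles induces the transfer $C_{F^P}\to C_F$. Together with $\Fr_P$ on the coefficients it defines a ring homomorphism
$$
\ver_P:\;\OO[[C_{F^P}]]\to\OO[[C_F]].
$$
We also have the $\OO$-linear norm map $\Nm:\OO[[C_F]]\to\OO[[C_k]]$, and the trace $\Tr_Q=\sum_{\sigma\in Q}\sigma$ on $\OO[[C_F]]$.

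Suppose that the places above $p$ split in $K$, and fix any $g\in\prod_{v\in T}G(k_v)$. The choice of $g$ is a choice of test vector at the ramified places. In section \ref{sec:padic} we attach to $\Phi_P$ and $g$ a measure $\LL_{F^P}\in\OO[[C_{F^P}]]$.

\begin{thm}\label{main:congruence}
These measures satisfy
$$
\sum_{P\subseteq Q}\mu(P)\ver_P(\LL_{F^P})\;\in\;\Tr_Q\OO[[C_F]]
$$
and
$$
\Nm(\LL_F)\;\equiv\;\LL_k^{[F:k]}\pmod p .
$$
\end{thm}

For $|Q|=p$ the first assertion is the transfer congruence. The second one is an analytic Kida formula: if the image of $\LL_k$ on a $\Z_p$-quotient of $C_k$ has vanishing $\mu$-invariant, then so has the image of $\Nm(\LL_F)$, and the $\lambda$-invariant is multiplied by $[F:k]$.

Finally let $p$ decompose arbitrarily in $K$, and define the period
$$
\mathscr P(\Phi)\;:=\;\sum_{y\in H(k)\backslash H(\A_k)/U_{n,k}(N)}\Phi(y)\;\in\;\OO .
$$

\begin{thm}\label{main:nonvanishing}
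Assume that $\mathscr P(\Phi)\in\OO^\times$, and that $1$ is not an eigenvalue of $(\bar r_{n+1}\otimes\bar r_n)(\Frob_v)$ for any $v\in T$. Then for every complex representation $\rho$ of $Q$ the function $L(s,(\Pi_{n+1}\times\Pi_n)\otimes\rho)$ is entire and does not vanish at $s=\frac12$.
\end{thm}

\section{Combinatorial formalism}\label{sec:formalism}

\subsection{Compatible families}

We use a variant of the Burnside ring with Teichm\"uller weights, in the spirit of Dress and Siebeneicher \cite{DS}. A \emph{weighted $Q$-set} is a finite $Q$-set $Z$ with a $Q$-invariant map $\zeta$ from $Z$ to the roots of unity of $\OO$. Let $B(Q)\subseteq\prod_{P\subseteq Q}\OO$ be the $\Z_p$-span of the tuples
$$
\Big(\sum_{z\in Z^P}\Fr_P^{-1}\zeta(z)\Big)_{P\subseteq Q}
$$
attached to weighted $Q$-sets. The same definition applies to any subgroup of $Q$.

\begin{dfn}\label{def:compatible}
Let $X$ be a $Q$-set, not necessarily finite. A family of functions $\psi_P:X^P\to\OO$, indexed by the subgroups of $Q$, is \emph{compatible} if
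\begin{itemize}
\item[(a)] $\psi_{\sigma P\sigma^{-1}}(\sigma x)=\psi_P(x)$ for $\sigma\in Q$ and $x\in X^P$;
\item[(b)] for every $x\in X$ with stabilizer $Q_x$, the tuple $(\psi_P(x))_{P\subseteq Q_x}$ lies in $B(Q_x)$.
\end{itemize}
\end{dfn}

For automorphic forms we apply this to $X=G_d(\A_F)$, where $X^P=G_d(\A_{F^P})$.

\begin{lem}\label{lem:operations}
\begin{itemize}
\item[(i)] The compatible families on $X$ form a $\Z_p$-algebra which is closed under pointwise limits. It contains $(\Fr_P^{-1}\circ\zeta)_P$ for every invariant map $\zeta$ from $X$ to the roots of unity of $\OO$.
\item[(ii)] Pullback along an equivariant map $f:X\to X'$ preserves compatibility. If $f$ has finite fibers, so does the pushforward
$$
(f_*\psi)_P(x')=\sum_{x\in X^P,\;f(x)=x'}\psi_P(x).
$$
\item[(iii)] Every function on $X^Q$ is the member $\psi_Q$ of a compatible family.
\end{itemize}
\end{lem}

\begin{proof}
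The module $B(Q_x)$ is finitely generated over $\Z_p$, hence closed, and it is stable under products because weighted sets can be multiplied. This gives (i). Pullback corresponds to restricting a weighted set from $Q_{f(x)}$ to $Q_x$. For the pushforward, decompose the fiber over $x'$ into $Q_{x'}$-orbits. If the tuple at $x$ is that of $Z$, then by (a) the orbit of $x$ contributes the tuple of $Q_{x'}\times_{Q_x}Z$. This gives (ii). For (iii) put $\psi_P=\Fr_P^{-1}\Fr_Q\psi_Q$ on $X^Q$ and $\psi_P=0$ elsewhere, and note that the roots of unity span $\OO$ over $\Z_p$.
\end{proof}

\begin{lem}\label{lem:congruences}
Let $(\psi_P)$ be compatible. Then
$$
\psi_1(x)\;\equiv\;\psi_P(x)^{|P|}\pmod p\qquad(x\in X^P).
$$
If $X$ is finite, then moreover
$$
\sum_{P\subseteq Q}\mu(P)\sum_{x\in X^P}\Fr_P(\psi_P(x))\,[x]\;\in\;\Tr_Q\OO[X].
$$
\end{lem}

\begin{proof}
The first claim says that $\psi_1(x)\equiv\Fr_P\psi_P(x)$. The element in the second claim is $Q$-invariant, so we have to show that the coefficient of $[x]$ is divisible by $|Q_x|$. Both statements are $\Z_p$-linear in the tuple at $x$, and we may assume that this tuple comes from a weighted $Q_x$-set $Z$.

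The first statement holds because the $P$-orbits outside $Z^P$ have length divisible by $p$. The coefficient of $[x]$ is
$$
\sum_{z\in Z}\zeta(z)\sum_{P\subseteq(Q_x)_z}\mu(P),
$$
which is the sum of $\zeta(z)$ over the free $Q_x$-orbits in $Z$.
\end{proof}

\subsection{Fixed points}

Let $U=\prod_vU_v\subseteq G_d(\A_F)$ be a $Q$-stable compact open subgroup, the product being taken over the finite places of $k$. We call $U$ \emph{good} if it lies in a conjugate of $U_{d,F}(N)$ and every $v$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $U_v$ is a pro-$\ell$ group for a prime $\ell\neq p$;
\item[(b)] $v$ is unramified in $F$, and $U_v=\mathcal U(\OO_F\otimes_{\OO_k}\OO_{k_v})$ for a smooth affine model $\mathcal U$ of $G_d$ over $\OO_{k_v}$ with connected special fiber.
\end{itemize}
For example $U_{d,F}(\n)$ is good.

\begin{lem}\label{lem:fixed}
Let $U$ be good and $X=G_d(F)\backslash G_d(\A_F)/U$. Then the natural map
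$$
G_d(F^P)\backslash G_d(\A_{F^P})/U^P\;\to\;X^P
$$
is bijective for every $P$. In particular $G_d(\A_F)\to X$ has a $Q$-equivariant section.
\end{lem}

\begin{proof}
We have $H^1(P,U_v)=1$. In case (a) this holds because the orders are coprime, and in case (b) it follows from Shapiro's lemma, Lang's theorem and Hensel's lemma.

We also have $H^1(P,G_d(F))=1$. Indeed, by Landherr's theorem a hermitian space is determined by its dimension, its signatures and its determinant modulo norms, and these invariants can be recovered after an extension of odd degree.

Let the class of $x$ be fixed by $P$, and write $\sigma x=\gamma_\sigma^{-1}xu_\sigma$ for $\sigma\in P$. By \eqref{eq:neat} the elements $\gamma_\sigma\in G_d(F)$ and $u_\sigma\in U$ are unique, so they are cocycles. Trivializing both of them, we find a representative fixed by $P$.

If $x$ and $\gamma xu$ are both fixed by $P$, the same uniqueness shows that $\gamma$ and $u$ are fixed. This proves bijectivity. To obtain a section, choose a point in each $Q$-orbit of $X$ and a representative of it fixed by its stabilizer.
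\end{proof}

\subsection{Determinants of Hecke operators}

Let $v_1,\dots,v_s$ be distinct places of $k$, prime to $p\n$ and completely split in $FK$, and let $w_i$ be any place of $FK$ above $v_i$. The polynomial ring
$$
\mathbb T\;:=\;\OO[T_{i,\sigma}:1\leq i\leq s,\ \sigma\in Q]
$$
carries the $Q$-action $\tau T_{i,\sigma}=T_{i,\tau\sigma}$. It acts on $M_{F^P}(\n)$, where $T_{i,\sigma}$ is the Hecke operator at the place of $F^PK$ below $\sigma w_i$. This operator depends only on the coset $P\sigma$.

Let $J$ be a finite set with a free action of $Q$. A matrix $a=(a_{j,j'})_{j,j'\in J}$ over $\mathbb T$ is \emph{equivariant} if $a_{\tau j,\tau j'}=\tau a_{j,j'}$ for all $\tau\in Q$. It defines a matrix $a^P$ of commuting operators on $M_{F^P}(\n)$, indexed by $P\backslash J$, by
$$
a^P_{Pj,Pj'}\;:=\;\sum_{\tau\in P}a_{j,\tau j'} .
$$

\begin{prp}\label{prop:determinant}
Let $a$ be equivariant. If the forms $\psi_P\in M_{F^P}(\n)$ are compatible, then so are the forms $\det(a^P)\psi_P$.
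\end{prp}

\begin{proof}
By continuity we may assume that each entry of $a$ is a finite sum of terms $\zeta\prod T_{i,\sigma}^{e(i,\sigma)}$, with $\zeta$ a root of unity. Choose these expressions equivariantly, and regard each term of $a_{j,j'}$ as an edge from $j$ to $j'$. We obtain a directed graph $\mathcal E$ with vertex set $J$, on which $Q$ acts freely. The quotient graph $P\backslash\mathcal E$ describes $a^P$ in the same manner.

Let $\Omega$ be the set of all sets of edges $\omega$ with exactly one edge leaving and one edge entering each vertex. Each $\omega$ defines a permutation of $J$. Let $\zeta(\omega)$ be the sign of this permutation times the product of the roots of unity on the edges of $\omega$, and let $e_\omega$ be the sum of their exponents. Define $\Omega_P$ likewise for $P\backslash\mathcal E$. Then
\begin{equation}\label{eq:expansion}
\det(a^P)\;=\;\sum_{\bar\omega\in\Omega_P}\zeta(\bar\omega)\prod_i\prod_{\sigma\in P\backslash Q}T_{i,\sigma}^{\,e_{\bar\omega}(i,P\sigma)} .
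\end{equation}

Taking inverse images is a bijection $\bar\omega\mapsto\omega$ from $\Omega_P$ onto the fixed point set $\Omega^P$. A cycle of length $l$ in $\bar\omega$ is covered by an odd number of cycles in $\omega$, whose lengths are odd multiples of $l$. So the two permutations have the same sign. Every edge of $\bar\omega$ has $|P|$ preimages, whose exponents are the $P$-translates of one of them. Hence
\begin{equation}\label{eq:weights}
\zeta(\omega)=\zeta(\bar\omega)^{|P|},\qquad e_\omega(i,\sigma)=e_{\bar\omega}(i,P\sigma).
\end{equation}

We now expand the Hecke operators. The places $\sigma w_i$ identify $G_d(F\otimes_kk_{v_i})$ with a product of copies of $G_d(k_{v_i})$, indexed by $Q$ and permuted by $Q$. Let $D_i\subseteq G_d(k_{v_i})$ be a set of coset representatives for the Hecke operator at the place of $K$ below $w_i$. Put
$$
Z\;:=\;\Big\{(\omega,u)\;:\;\omega\in\Omega,\ u\in\prod_{i,\sigma}D_i^{\,e_\omega(i,\sigma)}\Big\},
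$$
with weight $\zeta(\omega)$. For $z=(\omega,u)$ let $g_z\in G_d(\A_F)$ be the element whose component at $(i,\sigma)$ is the ordered product of the entries of $u_{i,\sigma}$, and whose other components are trivial. The map $z\mapsto g_z$ is equivariant. By \eqref{eq:expansion} and \eqref{eq:weights},
$$
(\det(a^P)\psi_P)(x)\;=\;\sum_{z\in Z^P}\Fr_P^{-1}(\zeta(z))\,\psi_P(xg_z).
$$
The right hand side arises from $(\psi_P)$ by pullback to $G_d(\A_F)\times Z$, multiplication by the weight, and pushforward. It is compatible by Lemma \ref{lem:operations}.
\end{proof}

\section{Construction of the base change forms}\label{sec:lift}

The following statement uses neither admissibility nor the second sentence of (H).

\begin{thm}\label{thm:fitting}
For $t\in\Fitt I(\n)$ and $m\in M_k(\n)_\m$ there is a compatible family $\varphi_P\in M_{F^P}(\n)[r]$ with $\varphi_Q=tm$.
\end{thm}

\begin{proof}
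\emph{Choice of Hecke operators.} Given places $w_1,\dots,w_s$ as in the previous section, put $\theta_i=\tr r(\Frob_{w_i})$. Let $x_{i,\sigma}\in R_F(\n)$ be the universal trace of $\Frob_{\sigma w_i}$ minus $\theta_i$. These elements lie in the maximal ideal, and $\tau x_{i,\sigma}=x_{i,\tau\sigma}$. We choose the places such that
\begin{itemize}
\item[(1)] the $x_{i,\sigma}$ generate $R_F(\n)$ topologically over $\OO$;
\item[(2)] if $\pi'$ contributes to some $M_{F^P}(\n)\otimes\C$ and $\tr\bar r_{\pi'}(\Frob_{w_i})=\bar\theta_i$ for all $i$, then $\bar r_{\pi'}$ and $\bar r$ have isomorphic restrictions to $\Gamma_{FK}$.
\end{itemize}
This is possible. By Chebotarev's theorem the Frobenius elements at our disposal are dense, even after finitely many places have been removed. The ring $R_F(\n)$ is generated by finitely many traces. Finally there are only finitely many $\pi'$, and traces determine semisimple representations of dimension $d<p$.

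\emph{Lifting the relations.} The image $x_i$ of $x_{i,\sigma}$ in $R_k(\n)$ does not depend on $\sigma$. By (1) and Proposition \ref{prop:descent}, the $x_i$ generate $I(\n)$, and the differences $x_{i,\tau}-x_{i,1}$ generate the kernel of $R_F(\n)\to R_k(\n)$.

By additivity we may assume that $t=\det b$, where $\sum_ib_{ji}x_i=0$ for $1\leq j\leq s$. Lift $b_{ji}$ to $\tilde b_{ji}\in R_F(\n)$. Then $\sum_i\tilde b_{ji}x_{i,1}$ is a linear combination of the $x_{i,\tau}-x_{i,1}$. Subtracting this combination we find elements $a_{(j,1),(i,\tau)}\in R_F(\n)$ with
$$
\sum_{i,\tau}a_{(j,1),(i,\tau)}\,x_{i,\tau}=0,\qquad\sum_\tau a_{(j,1),(i,\tau)}=\tilde b_{ji}.
$$
By (1), sending $T_{i,\sigma}-\theta_i$ to $x_{i,\sigma}$ defines an equivariant surjection
$$
\widehat{\mathbb T}:=\OO[[T_{i,\sigma}-\theta_i]]\;\to\;R_F(\n).
$$
Lift the $a_{(j,1),(i,\tau)}$ to $\widehat{\mathbb T}$, and extend them to an equivariant matrix $a$ indexed by $J=\{1,\dots,s\}\times Q$. Then in $R_F(\n)$ we have
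\begin{equation}\label{eq:relations}
\sum_{i,\tau}a_{(j,\sigma),(i,\tau)}\,x_{i,\tau}\;=\;0\qquad\text{for all }(j,\sigma)\in J .
\end{equation}

\emph{The family.} By Lemmas \ref{lem:fixed} and \ref{lem:operations} there is a compatible family $m_P\in M_{F^P}(\n)$ with $m_Q=m$. The operator
$$
e_P\;:=\;\lim_{\nu\to\infty}\prod_i\prod_{\sigma\in P\backslash Q}\big(1-(T_{i,\sigma}-\theta_i)^{\nu!}\big)
$$
projects $M_{F^P}(\n)$ onto the summand on which all $T_{i,\sigma}-\theta_i$ are topologically nilpotent. In particular $e_Qm=m$. Proposition \ref{prop:determinant}, applied to diagonal matrices, shows that $(e_Pm_P)$ is compatible.

The ring $\widehat{\mathbb T}$ acts on the image of $e_P$, and we put
$$
\varphi_P\;:=\;\det(a^P)\,e_Pm_P .
$$
Truncating the power series and passing to the limit, we see from Proposition \ref{prop:determinant} that $(\varphi_P)$ is compatible. On $M_k(\n)_\m$ the matrix $a^Q$ acts as $b$, so $\varphi_Q=tm$.

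\emph{The eigenvalues.} Let $\pi'$ contribute to $e_PM_{F^P}(\n)\otimes\C$. By (2), (G1) and (G2), the restriction of $r_{\pi'}$ to $\Gamma_{FK}$ defines a point $\lambda:R_F(\n)\to\overline\Z_p$. The eigenvalue of $T_{i,\tau}-\theta_i$ on $\pi'$ is $\lambda(x_{i,\tau})$, which therefore depends only on $i$ and $P\tau$. By \eqref{eq:relations}, the vector formed by these numbers lies in the kernel of the scalar matrix through which $a^P$ acts on $\pi'$.

Suppose that $\det(a^P)$ does not vanish on $\pi'$. Then all $\lambda(x_{i,\tau})$ are zero, and (1) shows that $r_{\pi'}$ and $r$ have isomorphic restrictions to $\Gamma_{FK}$. Thus $r_{\pi'}\cong r|_{\Gamma_{F^PK}}\otimes\chi$ for a character $\chi$ of $P$. Since $\chi^c=\chi$, taking determinants in (G1) gives $\chi^{2d}=1$. As $p\nmid2d$, we conclude that $\chi=1$. Hence $\varphi_P\in M_{F^P}(\n)[r]$.
\end{proof}

Theorem \ref{main:lift} follows from Proposition \ref{prop:ramified}, Theorem \ref{thm:fitting} and Lemma \ref{lem:congruences}.

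\section{Congruences between $p$-adic $L$-functions}\label{sec:padic}

In this section the places above $p$ split in $K$, so that $G=\GL_{n+1}\times\GL_n$ over $k\otimes\Q_p$.

\subsection{The measures}

We give the construction over $F$; it applies equally to every $F^P$. Put $\OO_p=\OO_F\otimes\Z_p$ and $F_p=F\otimes\Q_p$. Let $N^+\subseteq G$ be the upper triangular unipotent subgroup, $B^-$ the lower triangular Borel subgroup, and $\mathcal I\subseteq G(\OO_p)$ the group of elements which are upper triangular modulo $p$. Following \cite{KMS,Jan} we use the elements
$$
h:=\left(\begin{pmatrix}w_n&\mathbf 1\\0&1\end{pmatrix},1_n\right),\qquad
t:=\big(\diag(p^n,\dots,p,1),\,\diag(p^n,\dots,p)\big)
$$
of $G(k\otimes\Q_p)$. Here $w_n$ is the antidiagonal permutation matrix and $\mathbf 1$ is the column all of whose entries are $1$. For $m\geq1$ set
$$
N_m^+:=t^mN^+(\OO_p)t^{-m},\qquad H_m:=H(F_p)\cap ht^m\mathcal It^{-m}h^{-1}.
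$$
The next lemma is the matrix relation behind the distribution property in \cite[Section 6]{Jan}. We include a proof by the open orbit argument of Loeffler \cite{Loe}.

\begin{lem}\label{lem:orbit}
The elements of $H_m$ are congruent to $1$ modulo $p^m$, and $H_{m+1}\subseteq H_m$. The map $\gamma\mapsto\gamma ht^{m+1}\mathcal I$ is a bijection from $H_m/H_{m+1}$ onto the set of the distinct cosets $ht^mut\mathcal I$ with $u\in N^+(\OO_p)/N_1^+$.
\end{lem}

\begin{proof}
For $\gamma\in H$ we have
$$
h^{-1}\gamma h\;=\;\left(\begin{pmatrix}w_n\gamma w_n&w_n(\gamma-1)\mathbf 1\\0&1\end{pmatrix},\gamma\right).
$$
If this lies in $B^-$, then $\gamma$ is diagonal and fixes $\mathbf 1$. So $h^{-1}Hh\cap B^-=1$ over any ring. As $\dim H+\dim B^-=\dim G$, the product map $h^{-1}Hh\times B^-\to G$ is \'etale at the identity. Therefore every $u\in N_m^+$ can be written as
$$
u\;=\;h^{-1}\gamma_uh\cdot b_u,\qquad\gamma_u\in H(\OO_p),\quad b_u\in B^-(\OO_p),
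$$
with both factors congruent to $1$ modulo $p^m$.

The Iwahori decomposition gives $t^m\mathcal It^{-m}=N_m^+B_m$ with $B^-(\OO_p)\subseteq B_m\subseteq B^-(F_p)$. Hence $\gamma_u\in H_m$. Conversely, if $h^{-1}\gamma h\in uB_m$, then $\gamma=\gamma_u$ because the intersection above is trivial. Thus $H_m=\{\gamma_u:u\in N_m^+\}$, which proves the first sentence.

Finally $hut^{m+1}\mathcal I=\gamma_uht^{m+1}\mathcal I$ for $u\in N_m^+$. So the cosets in question form the $H_m$-orbit of $ht^{m+1}\mathcal I$, whose stabilizer is $H_{m+1}$.
\end{proof}

Let $\mathcal I_F\subseteq U_{n+1,F}(\n)\times U_{n,F}(\n)$ be the subgroup with $p$-component $\mathcal I$. On $\OO$-valued forms of this level we have the operators
$$
(U_p\Psi)(x)=\sum_{u\in N^+(\OO_p)/N_1^+}\Psi(xut),\qquad
U_p^{-m}e^{\rm ord}:=\lim_{\nu\to\infty}U_p^{\nu!-m}.
$$
With $g$ as in section \ref{sec:main}, put $g_m=ght^m$ and
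$$
H_{F,m}:=H(\A_F)\cap g_m\mathcal I_Fg_m^{-1},\qquad Y_{F,m}:=H(F)\backslash H(\A_F)/H_{F,m}.
$$
The determinant maps $Y_{F,m}$ to $C_{F,m}$, and we define
$$
\Theta_{F,m}(\Psi)\;:=\;\sum_{y\in Y_{F,m}}\Psi(yg_m)\,[\det y]\;\in\;\OO[C_{F,m}].
$$
By \eqref{eq:neat} the fibers of $Y_{F,m+1}\to Y_{F,m}$ are parametrized by $H_m/H_{m+1}$. Lemma \ref{lem:orbit} therefore shows that $\Theta_{F,m+1}(\Psi)$ projects to $\Theta_{F,m}(U_p\Psi)$. We obtain the measures
$$
\LL_{F^P}\;:=\;\varprojlim_m\,\Theta_{F^P,m}(U_p^{-m}e^{\rm ord}\Phi_P)\;\in\;\OO[[C_{F^P}]].
$$

These are of interest when $\pi_{n+1}$ and $\pi_n$ are ordinary. The value of $\LL_{F^P}$ at a character $\chi$ of finite order is then an $H$-period of an ordinary vector, twisted by $\chi\circ\det$. The Ichino-Ikeda formula \cite[Theorem 1.10]{BLZZ} expresses its absolute square through the central value over $F^PK$ twisted by $\chi$, and the local factors at $p$ are evaluated for ramified $\chi$ in \cite{Liu}. We do not need these formulas below.

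\subsection{Proof of Theorem \ref{main:congruence}}

The family $(\Phi_P)$ on $G(\A_F)$ is a product of pullbacks of compatible families, hence compatible.

Since $p$ is unramified in $F$, we have $H^1(P,N_1^+)=1$. So the $P$-fixed points of $N^+(\OO_p)/N_1^+$ form the corresponding set for $F^P$, and representatives can be chosen equivariantly. By Lemma \ref{lem:operations} the operators $U_p$ preserve compatible families. Consequently $(U_p^{-m}e^{\rm ord}\Phi_P)$ is compatible.

Next, the group $H_{F,m}$ is good. At the places dividing $\n$ it satisfies (a), and away from $p\n$ it is hyperspecial. At $v\mid p$, the two components of $g_m\mathcal Ig_m^{-1}$ are the unit groups of orders obtained by extension of scalars from $\OO_{k_v}$-orders $\mathfrak A_{n+1}$ and $\mathfrak A_n$. The lattice
$$
\mathfrak a=\{X\in\mathfrak A_n:\diag(X,0)\in\mathfrak A_{n+1}\}
$$
is closed under multiplication. The elements $1+X$ with $X\in\mathfrak a$ and invertible determinant form a group scheme which is open in an affine space. It is the model required in (b).

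By Lemma \ref{lem:fixed} we have $Y_{F,m}^P=Y_{F^P,m}$, and $Y_{F,m}$ has an equivariant system of representatives. Hence
$$
\psi_P(y)\;:=\;(U_p^{-m}e^{\rm ord}\Phi_P)(yg_m)
$$
is a compatible family on $Y_{F,m}$. Apply the equivariant map $\det$ to the second assertion of Lemma \ref{lem:congruences}. This gives the first assertion of the theorem in $\OO[C_{F,m}]$ for every $m$, and by compactness in $\OO[[C_F]]$.

The image of $\Nm(\LL_F)$ in $\OO[C_{k,m}]$ is $\sum_y\psi_1(y)[\Nm\det y]$. The summand is constant on $Q$-orbits, so modulo $p$ only the fixed points contribute. By Lemma \ref{lem:congruences} the sum is congruent to
$$
\sum_{y\in Y_{k,m}}\psi_Q(y)^{|Q|}[\det y]^{|Q|}\;\equiv\;\Big(\sum_{y\in Y_{k,m}}\psi_Q(y)[\det y]\Big)^{|Q|}\pmod p .
$$
This is the second assertion.\qed

\section{Non-vanishing of Artin twists}\label{sec:nonvanishing}

\subsection{Test vectors at the ramified places}

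Passing from level $N$ to level $\n$ multiplies the period of $\Phi$ by
$$
\kappa\;:=\;\prod_{v\in T}|\GL_n(\F_{q_v})|,
$$
which is divisible by $p$ if $T\neq\emptyset$. We compensate for this by translating $\Phi$.

Let $v\in T$ have residue characteristic $\ell$ and maximal ideal $\p$. Fix an additive character $\psi$ of $k_v$ with conductor $\OO_{k_v}$. We embed $\GL_j$ in $\GL_{n+1}$ as the upper left block, and write $N_j\subseteq\GL_j(k_v)$ for the upper triangular unipotent subgroup. Put $A=\Z[1/\ell,\mu_{\ell^\infty}]\subseteq\overline\Z_p$. The following is the classical argument of Gelfand and Kazhdan, with attention paid to the coefficients.

\begin{lem}\label{lem:kirillov}
Let $W$ be a smooth $\psi$-Whittaker function on $\GL_{n+1}(k_v)$ with $W(1)=1$. There are an element $\lambda\in A[\GL_{n+1}(k_v)]$ and an open subgroup $J\subseteq1+M_n(\p)$ such that the restriction of $\lambda W$ to $\GL_n(k_v)$ is supported on $N_nJ$ and equals $1$ on $J$.
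\end{lem}

\begin{proof}
We construct $\lambda_j$ and $J_j\subseteq1+M_j(\p)$ with the analogous property for $\GL_j$, by induction on $j\leq n$. For $j=0$ take $\lambda_0=1$.

Let $W'=\lambda_{j-1}W$, and let $\mathcal P_j\subseteq\GL_j(k_v)$ be the group of matrices with last row $e_j=(0,\dots,0,1)$. On $\mathcal P_j$ the function $W'$ is supported on $N_jJ_{j-1}$. Choose $a\geq1$ such that $W'$ is right invariant under $K_a=1+M_j(\p^a)$. For a column $x\in k_v^j$ let $u(x)\in\GL_{j+1}(k_v)$ be the unipotent matrix with upper right block $x$. Then
$$
W'(\gamma u(x))\;=\;\psi(e_j\gamma x)\,W'(\gamma)\qquad(\gamma\in\GL_j(k_v)).
$$
The average of $\psi(-e_jx)u(x)W'$ over $x\in(\p^{-a})^j$ is a finite $A$-linear combination of translates of $W'$. On $\GL_j(k_v)$ it is the product of $W'$ with the characteristic function of
$$
\{\gamma:e_j\gamma\equiv e_j\bmod\p^a\}\;=\;\mathcal P_jK_a .
$$
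So we may take $J_j=J_{j-1}K_a$.
\end{proof}

For $g\in\prod_{v\in T}G(k_v)$ put
$$
H_F(g):=H(\A_F)\cap g\big(U_{n+1,F}(\n)\times U_{n,F}(\n)\big)g^{-1}
$$
and $Y_F(g):=H(F)\backslash H(\A_F)/H_F(g)$.

\begin{prp}\label{prop:testvector}
Under the hypotheses of Theorem \ref{main:nonvanishing} there is a $g$ with
$$
\sum_{y\in Y_k(g)}\Phi(yg)\;\in\;\OO^\times .
$$
\end{prp}

\begin{proof}
Extend $\mathscr P$ to all smooth forms as the integral over $H(k)\backslash H(\A_k)$, with $\vol U_{n,k}(N)=1$. The translates of $\Phi$ under $\prod_{v\in T}G(k_v)$ span a copy of $\bigotimes_{v\in T}\pi_{n+1,v}\otimes\pi_{n,v}$. These local representations are unramified, and they are generic since the $\Pi_d$ are cuspidal.

By \cite{AGRS}, the space of $H(k_v)$-invariant functionals on $\pi_{n+1,v}\otimes\pi_{n,v}$ has dimension at most one. By \cite{JPSS,JS}, the value at $s=\frac12$ of
$$
L(s,\pi_{n+1,v}\times\pi_{n,v})^{-1}\int_{N_n\backslash\GL_n(k_v)}W(\gamma)W'(\gamma)|\det\gamma|^{s-\frac12}\,d\gamma
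$$
is such a functional. It equals $1$ on the normalized spherical Whittaker functions for $\psi$ and $\psi^{-1}$, if the groups of integral points have volume $1$.

Apply Lemma \ref{lem:kirillov} to the spherical function $W$ at each $v\in T$, and let $\lambda$ be the product of the resulting elements. We find
$$
\mathscr P(\lambda\Phi)\;=\;\mathscr P(\Phi)\prod_{v\in T}\frac{\vol J_v}{\vol(N_n\cap J_v)}\,\det\big(1-q_v^{-n}(r_{n+1}\otimes r_n)(\Frob_v)\big).
$$
The determinants are units by assumption, since $q_v\equiv1\pmod p$. The volume of a compact open pro-$\ell$ subgroup of $\GL_n(k_v)$ is a power of $\ell$ divided by $|\GL_n(\F_{q_v})|$, and $\vol(N_n\cap J_v)$ is a power of $\ell$. Hence $\kappa\mathscr P(\lambda\Phi)$ is a unit.

For the same reason
$$
\sum_{y\in Y_k(g)}\Phi(yg)\;=\;\frac{\mathscr P(g\Phi)}{\vol H_k(g)}
$$
is a unit multiple of $\kappa\mathscr P(g\Phi)$, for every $g$. As $\lambda$ has $p$-integral coefficients, one of these sums must be a unit.
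\end{proof}

\subsection{Proof of Theorem \ref{main:nonvanishing}}

Choose $g$ as in Proposition \ref{prop:testvector}. The group $H_F(g)$ is good. By Lemmas \ref{lem:fixed} and \ref{lem:congruences},
$$
\sum_{y\in Y_F(g)}\Phi_1(yg)\;\equiv\;\sum_{y\in Y_k(g)}\Phi(yg)^{|Q|}\;\not\equiv\;0\pmod p .
$$
So there are irreducible automorphic representations $\pi_d'$ of $G_d$ over $F$, with $r_{\pi'_d}\cong r_d|_{\Gamma_{FK}}$, on whose product the $H$-period does not vanish.

Every extension $F^PK/K$ is a tower of cyclic extensions of degree $p>d$. Hence $\Pi_d$ has a cuspidal base change $\Pi_{d,P}$ to $F^PK$ by \cite{AC}, which is again regular algebraic and conjugate self-dual. By (G3), $\Pi_{d,1}$ is the base change of $\pi'_d$ at almost all split places. In this situation a non-zero period implies a non-zero central value, by the Gan-Gross-Prasad conjecture \cite[Theorem 1.8]{BLZZ}. Thus
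$$
L(\tfrac12,\Pi_{n+1,1}\times\Pi_{n,1})\;\neq\;0 .
$$

An irreducible representation $\rho$ of the $p$-group $Q$ is induced from a character $\chi$ of some $P$. Therefore
$$
L(s,(\Pi_{n+1}\times\Pi_n)\otimes\rho)\;=\;L(s,\Pi_{n+1,P}\times(\Pi_{n,P}\otimes\chi))
$$
is entire. The product of these functions, each raised to the power $\dim\rho$, is $L(s,\Pi_{n+1,1}\times\Pi_{n,1})$. Hence none of them vanishes at $s=\frac12$. This proves Theorem \ref{main:nonvanishing}, which is Theorem \ref{thm:B}.\qed

\subsection{Elliptic curves}

It remains to produce admissible extensions. We add one Chebotarev condition to the method of Scholz and Reichardt, as presented in \cite[Section 2.1]{Se2}.

\begin{lem}\label{lem:scholz}
Let $L/\Q$ be a finite Galois extension containing $\mu_p$, such that $\Gal(L/\Q(\mu_p))$ has no quotient of order $p$. Let $S$ consist of all but finitely many of the primes whose Frobenius is conjugate to a given element of $\Gal(L/\Q(\mu_p))$. Then every finite $p$-group $Q\neq1$ is the Galois group of infinitely many extensions of $\Q$ which are ramified only in $S$.
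\end{lem}

\begin{proof}
Let $|Q|=p^a$. Call a surjection $f:\Gamma_\Q\to Q'$ a Scholz map if every ramified prime lies in $S$, is congruent to $1$ modulo $p^a$, and has the same decomposition and inertia group in $Q'$. Let $Q''\to Q'$ be a central extension with kernel $\Z/p$, where $Q''$ is a quotient of $Q$. It suffices to lift a Scholz map $f$ to a Scholz map onto $Q''$ which is ramified at an arbitrarily large prime.

Let $\Sigma$ be the set of primes ramified in $f$. At $\ell\in\Sigma$ the image of $f$ is cyclic, and $f$ is given by a homomorphism on $\Q_\ell^\times/\Q_\ell^{\times p^a}\cong(\Z/p^a)^2$ which kills a uniformizer. Lift it to a homomorphism $f_\ell$ into $Q''$ which kills the same uniformizer. At all other places $f$ has an unramified lift. Since $H^2(\Q,\Z/p)$ injects into the product of its localizations, $f$ has a global lift $f'$.

Twisting by Dirichlet characters with values in $\Z/p$, we may assume that $f'$ is unramified outside $\Sigma$, and that at $\ell\in\Sigma$ it differs from $f_\ell$ by an unramified character.

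Let $F'$ be the field cut out by $f$. We need a large prime $q\in S$ which splits completely in $F'(\mu_{p^a})$, and a character $\chi$ of conductor $q$ and order $p$ which cancels these unramified characters. The existence of $\chi$ is a condition on the Frobenius of $q$ in the Kummer extension of $\Q(\mu_p)$ generated by the $\ell^{1/p}$ with $\ell\in\Sigma$.

This Kummer extension is linearly disjoint from $F'(\mu_{p^a})$ over $\Q(\mu_p)$. Indeed $\Gal(\Q(\mu_p)/\Q)$ acts through a non-trivial character on the Galois group of the former, and trivially on that of the latter. Their compositum is a $p$-extension of $\Q(\mu_p)$, hence linearly disjoint from $L$. So Chebotarev's theorem provides infinitely many $q$.

Under $f'\chi$ the decomposition and inertia groups at $q$ both map onto $\Z/p$. In particular $f'\chi$ is surjective, and it is a Scholz map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
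Take $k=\Q$, and let $r_{n+1}$ and $r_n$ be the restrictions to $\Gamma_K$ of $\Sym^nH^1(E)$ and $\Sym^{n-1}H^1(E')$. By Newton and Thorne \cite{NT} and quadratic base change, they belong to conjugate self-dual cuspidal representations $\Pi_d$, cohomological for trivial coefficients. By assumption $L(\frac12,\Pi_{n+1}\times\Pi_n)\neq0$.

The Gan-Gross-Prasad conjecture \cite[Theorem 1.8]{BLZZ} provides a hermitian space $V_n$ and forms $\varphi_d$ with the Hecke eigenvalues of $\Pi_d$ and non-zero period. For our weights the space is definite and the forms are trivial at infinity, see \cite[Section 8.2]{LTXZZ1}. Choose a suitable level $N$. Since the Hecke eigenvalues are rational, we may take the $\varphi_d$ to be $\Z$-valued. These choices are independent of $p$. For all but finitely many $p$, the integer $\mathscr P(\Phi)$ is then prime to $p$ and (H) holds.

By Serre's theorem \cite{Se1}, for large $p$ the image of $\Gamma_{K(\mu_p)}$ on $E[p]\times E'[p]$ is $\SL_2(\F_p)^2$. So $L=K(E[p],E'[p])$ satisfies the hypothesis of Lemma \ref{lem:scholz}. For large $p$ there are also $\alpha,\beta\in\F_p^\times$ with
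$$
\alpha^i\beta^j\neq1\qquad\text{for all }(i,j)\neq(0,0)\text{ with }|i|,|j|\leq2n,
$$
because each of the excluded equations has at most $2n(p-1)$ solutions. Let $S$ be the set of primes $v\nmid pN$ whose Frobenius is conjugate to the element
$$
(\diag(\alpha,\alpha^{-1}),\diag(\beta,\beta^{-1}))\;\in\;\Gal(L/K(\mu_p)).
$$
Such a prime splits in $K$. The eigenvalues $\alpha^{n-2i}$ of $\bar r_{n+1}(\Frob_v)$ are distinct, and so are the eigenvalues $\beta^{n-1-2j}$ of $\bar r_n(\Frob_v)$. No product $\alpha^{n-2i}\beta^{n-1-2j}$ equals $1$, since one of the exponents is odd.

Hence Theorem \ref{main:nonvanishing} applies to every extension $F/\Q$ provided by Lemma \ref{lem:scholz}. If $\eta$ is the quadratic character of $K$, it gives
$$
L(M\otimes\rho,n)\,L(M\otimes\rho\otimes\eta,n)\;\neq\;0 .
$$
For irreducible $\rho$ both factors are values of entire Rankin-Selberg $L$-functions over a field $F^P$, so both are non-zero.
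\end{proof}

\end{document}
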